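\documentclass[DIV=12,numbers=enddot,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newenvironment{numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1} --- \ignorespaces}{\par\medskip}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Dhat}{\widehat{\mathcal D}}
\newcommand{\h}{\mathrm h}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\qOmega}{q\text{-}\Omega}
\newcommand{\qHdg}{q\text{-}\mathrm{Hdg}}
\newcommand{\qW}{q\text{-}\mathbb W}
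\newcommand{\qpow}{\llbracket q-1\rrbracket}
\newcommand{\tpow}{\llbracket t\rrbracket}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Functoriality of $q$-Hodge complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract. --- }We determine how functorial the $q$-Hodge complex of a smooth $\IZ$-algebra can be made. According to Wagner, no functor to the derived $\infty$-category is compatible with all the comparison isomorphisms to $q$-de Rham--Witt complexes. We show that such a functor does exist with values in the ordinary derived category, and that it exists with values in the homotopy $n$-category if and only if $n!$ is inverted. For the non-existence it's enough to require compatibility with differential forms modulo $q-1$. If this last requirement is dropped too, then, contrary to expectation, the $q$-Hodge complex underlies a functor to $\mathbb E_\infty$-algebras.
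\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-de Rham complex of a smooth algebra is defined in coordinates, yet it is a functor by a theorem of Bhatt and Scholze. The $q$-Hodge complex differs from it only by a factor $q-1$ in the differential. In this paper we'll work out how much of the functoriality survives this change.

\begin{numpar}{$q$-Hodge complexes.}
Let $A$ be a \emph{perfectly covered} $\Lambda$-ring, that is, one with a faithfully flat $\Lambda$-ring map to a perfect $\Lambda$-ring. The main examples are $\IZ$ and the other subrings of $\IQ$. A \emph{framing} of a smooth $A$-algebra $R$ is an \'etale map $\square\colon A[T_1,\dotsc,T_N]\to R$. The substitution $T_j\mapsto qT_j$ extends uniquely to an automorphism $\gamma_j$ of $R\qpow$ which is the identity modulo $q-1$, and
\[
\nabla(f\,\dd T_J)=\sum_j\frac{\gamma_j(f)-f}{(q-1)T_j}\,\dd T_j\wedge\dd T_J
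\]
is a differential on $\Omega^*_{R/A}\qpow$. The \emph{$q$-de Rham complex} \cite{Scholze} and the \emph{$q$-Hodge complex} \cite{Pridham,qWitt} are
\[
\qOmega^*_{R/A,\square}=\bigl(\Omega^*_{R/A}\qpow,\nabla\bigr)\quad\text{and}\quad \qHdg^*_{R/A,\square}=\bigl(\Omega^*_{R/A}\qpow,(q-1)\nabla\bigr)\,.
\]
Both are differential-graded algebras under the rule $\dd T_j\cdot f=\gamma_j(f)\,\dd T_j$. Wagner computed the cohomology of the second one modulo $q^m-1$ in terms of his \emph{$q$-de Rham--Witt complexes} $\qW_m\Omega^*_{R/A}$. These are functorial in $R$, and $\qW_1\Omega^*_{R/A}=\Omega^*_{R/A}$.
\end{numpar}

\begin{thm}[Wagner {\cite[Theorem~4.27]{qWitt}}]\label{thm:Wagner}
For every $m\geqslant1$ there is an isomorphism of differential-graded algebras
\[
c_{m,\square}\colon\bigl(\qW_m\Omega^*_{R/A}\bigr)^\wedge_{(q-1)}\overset{\cong}{\longrightarrow}\HH^*\bigl(\qHdg^*_{R/A,\square}/(q^m-1)\bigr)\,,
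\]
where the target carries the Bockstein differential. The Frobenii on the left correspond to the projections on the right.
\end{thm}

\begin{numpar}{Earlier results on functoriality.}
Pridham \cite{Pridham} made the $q$-Hodge complex functorial for maps that respect suitable Frobenius lifts. For arbitrary maps there is Wagner's no-go theorem \cite[Theorems~1.9 and~5.1]{qWitt}. It says that unless $A$ is a $\IQ$-algebra, no functor from smooth $A$-algebras to the $(q-1)$-complete derived $\infty$-category $\Dhat(A\qpow)$ admits functorial and Frobenius-compatible isomorphisms as in Theorem~\ref{thm:Wagner} for all $m$. Wagner leaves open whether a functor exists without these compatibilities, and expects that it doesn't.

Later positive results restrict the algebras. There are functorial $q$-Hodge complexes for certain quasi-regular quotients \cite{MeyerWagner,Habiro}, and for smooth algebras in which all primes up to the dimension are invertible \cite{Habiro}. We'll keep all smooth algebras and restrict the amount of coherence instead. For an $\infty$-category $\Dd$, let $\h_n\Dd$ be its \emph{homotopy $n$-category} \cite[\S2.3.4]{HTT}, whose mapping spaces are the $(n-1)$-truncations of those of $\Dd$. So $\h_1\Dhat(A\qpow)$ is a full subcategory of the ordinary derived category.
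\end{numpar}

\begin{thm}[see Theorems~\ref{thm:Existence} and~\ref{thm:NoGo}]\label{thm:Main}
Let $A\subseteq\IQ$ be a subring and let $n\geqslant1$. The following are equivalent.
\begin{enumerate}
\item $n!$ is invertible in $A$.
\item There are a functor $\qHdg_{-/A}\colon\Sm_A\to\h_n\Dhat(A\qpow)$ on all smooth $A$-algebras and functorial isomorphisms
\[
c_m\colon\bigl(\qW_m\Omega^*_{-/A}\bigr)^\wedge_{(q-1)}\overset{\cong}{\longrightarrow}\HH^*\bigl(\qHdg_{-/A}/(q^m-1)\bigr)\,,\qquad m\geqslant1\,,
\]
such that every framing gives an equivalence $\qHdg_{R/A}\simeq\qHdg^*_{R/A,\square}$ which identifies $c_m$ with $c_{m,\square}$ for all $m$.
\item There is a functor $F\colon\Poly_A\to\h_n\Dhat(A\qpow)$ on polynomial $A$-algebras whose values are abstractly equivalent to the $q$-Hodge complexes, and such that $\HH^*(F/(q-1))\cong\Omega^*_{-/A}$ as functors to graded $A$-modules.
\end{enumerate}
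\end{thm}

For $A=\IZ$ and $n=1$, this says that the $q$-Hodge complex \emph{is} a functor to the ordinary derived category, compatibly with Theorem~\ref{thm:Wagner}, in all dimensions and with no prime inverted. For $n=2$ it's already impossible.

The implication (c) $\Rightarrow$ (a) sharpens the no-go theorem: functoriality is required only for $m=1$, nothing is asked about Frobenii, and only finitely much coherence is used. We also use no multiplicative structure. (The proof in \cite{qWitt} uses one implicitly, to pass from the divisibility of an element by $q-1$ to that of its $p$\textsuperscript{th} power by $(q-1)^p$.) The one remaining hypothesis, for $m=1$, cannot be removed. Indeed, the question that Wagner left open has a positive answer:

\begin{thm}[see Theorem~\ref{thm:Closed}]\label{thm:ClosedIntro}
For every subring $A\subseteq\IQ$ there is a functor of $\infty$-categories $\Sm_A\to\CAlg(\Dhat(A\qpow))$ whose value on any framed smooth algebra has underlying complex equivalent to $\qHdg^*_{R/A,\square}$.
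\end{thm}

\begin{rem}
For an arbitrary perfectly covered $A$, we prove Theorem~\ref{thm:Main} with $\Sm_A$ replaced by $\Poly_A$ in (b). In particular, the no-go part holds in the full generality of \cite{qWitt}. We don't prove existence for all smooth algebras over such $A$, and we don't determine the least number of variables for which (c) fails.
\end{rem}

\begin{numpar}{Methods and their origins.}
A $j$-fold homotopy between $q$-de Rham complexes gives one between $q$-Hodge complexes once it is divisible by $(q-1)^j$. If $n!$ is invertible, we can arrange this for $j\leqslant n$, because the $q$-de Rham complex is then a trivial deformation modulo $(q-1)^n$. This triviality is also the input for Wagner's construction in bounded dimension \cite[\S4.1]{Habiro}. Theorem~\ref{thm:ClosedIntro} rests on the fact that all closed forms lift to $\nabla$-closed ones. We prove this by combining Scholze's rational trivialisation \cite[Lemma~4.1]{Scholze} with a form of Katz's decomposition \cite[Theorem~7.2]{Katz}, which also appears in \cite[\S4.2]{qWitt}. The no-go result comes from vanishing statements for $\Ext$-groups of polynomial functors, proved with the techniques of \cite{FLS,FP}. Extension classes of such functors in degree $p$ also govern Petrov's obstruction to decomposing the de Rham complex \cite{Petrov}.
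\end{numpar}

\begin{numpar}{Notation and conventions.}
From now on we put $t=q-1$. We write $[x]_q=(q^x-1)/(q-1)$, and $\Phi_m$ for the $m$\textsuperscript{th} cyclotomic polynomial in $q$. Complexes are indexed cohomologically, and quotients $X/f$ of objects in derived categories are derived quotients. Polynomial algebras have finitely many variables. We drop the base $A$ from the notation when it's clear.
\end{numpar}

\begin{numpar}{Leitfaden.}
In \S\ref{sec:Existence} we'll prove (a) $\Rightarrow$ (b) of Theorem~\ref{thm:Main}; the implication (b) $\Rightarrow$ (c) is trivial. Theorem~\ref{thm:ClosedIntro} is proved in \S\ref{sec:Closed}. The implication (c) $\Rightarrow$ (a) is the subject of \S\ref{sec:NoGo}, which can be read on its own.
\end{numpar}

\section{The $q$-Hodge complex as a functor to homotopy $n$-categories}\label{sec:Existence}

Throughout this section, either $A\subseteq\IQ$ and $\Cc=\Sm_A$, or $A$ is any perfectly covered $\Lambda$-ring and $\Cc=\Poly_A$.

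\begin{thm}\label{thm:Existence}
If $n!$ is invertible in $A$, then there is a functor $\qHdg_{-/A}\colon\Cc\to\h_n\Dhat(A\tpow)$ with all the properties listed in Theorem~\textup{\ref{thm:Main}(b)}.
\end{thm}

\subsection{Strict models}

\begin{numpar}{Recollections on $q$-de Rham cohomology.}\label{par:Recollections}
We'll use the following results from \cite[\S16]{Prisms} and \cite[Appendix~A and \S4.1]{Habiro}.
\begin{enumerate}
\item There is a functor $\qOmega_{-/A}\colon\Sm_A\to\CAlg(\Dhat(A\tpow))$ with $\qOmega_{-/A}/t\simeq\Omega_{-/A}$. The $p$-completion of $\qOmega_R$ is, functorially, the prismatic cohomology of $(R\otimes_{A,\psi^p}A)[\zeta_p]$ over $(\widehat A_p\tpow,[p]_q)$.
\item A framing gives an equivalence $u_\square\colon\qOmega^*_{R,\square}\to\qOmega_R$ which reduces to the identity modulo $t$. Its $p$-completion is the equivalence of \cite[Theorem~16.22]{Prisms}.
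\item If $n!$ is invertible in $A$, then the equivalence in (a) lifts to a functorial equivalence of $\mathbb E_\infty$-$A[t]/t^n$-algebras $\qOmega_R/t^n\simeq\Omega_R[t]/t^n$.
\end{enumerate}
For $n=1$, part (c) is contained in (a). At a prime $p>n$ it comes from the crystalline comparison, as $[p]_q$ is $p$ times a unit modulo $t^{p-1}$.
\end{numpar}

To turn morphisms in the derived category into chain maps, we need projective modules. A smooth $\IZ$-algebra need not be projective over $\IZ$, so we'll work over its ring of constants $R_0=\ker(\dd\colon R\to\Omega^1_{R/A})$. This ring is functorial in $R$.

\begin{lem}\label{lem:Constants}
For $R\in\Cc$, the ring $R_0$ is \'etale over $A$, and all $\Omega^i_{R/A}$ are projective $R_0$-modules.
\end{lem}
\begin{proof}
For polynomial algebras $R_0=A$, since $A$ is $\IZ$-torsion free. So let $A\subseteq\IQ$. We may assume that $R$ is a normal domain. Let $K$ be the algebraic closure of $\IQ$ in its fraction field. Then $K$ is a number field and $R_0=R\cap K$ contains $\mathcal O_K$. So $R_0$ is a field or a Dedekind ring with finite class group, and $R$ is flat and finitely presented over it. It is even faithfully flat: if $\mathfrak pR=R$ for a maximal ideal $\mathfrak p$, write $\mathfrak p^h=(a)$; then $a^{-1}\in R\cap K=R_0$, which is absurd. Hence $R_0$ is smooth over $A$ by \cite[Tag~05B5]{Stacks}, and thus \'etale.

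By \cite[Premi\`ere partie, Th\'eor\`eme~3.3.5]{RG}, a flat and finitely presented algebra is projective if it is pure. This means that over each henselian local ring of the base, the closure of every associated point of a fibre meets the closed fibre. That holds for $R_0\to R$, because the generic fibre is geometrically integral and dense, and no fibre is empty. So $R$ is projective over $R_0$, and then so are the finite projective $R$-modules $\Omega^i_{R/A}$.
\end{proof}

By \'etaleness, $\qOmega_{R_0}\simeq R_0\tpow$. So $\qOmega_R$ is functorially an $R_0\tpow$-algebra, and the equivalence in \ref{par:Recollections}(c) is $R_0$-linear. For the rest of this section we assume that $n!$ is invertible in $A$.

\begin{numpar}{Models.}
An \emph{$n$-model} of $R\in\Cc$ is a complex $(M,\nabla)$ whose terms are direct summands of $t$-completed free $R_0\tpow$-modules, together with the following data: an isomorphism of complexes $M/t^n\cong\Omega^*_R[t]/t^n$, an $R_0\tpow$-linear equivalence $M\simeq\qOmega_R$, and a homotopy identifying its reduction modulo $t^n$ with \ref{par:Recollections}(c). Let $\Cc_n$ be the category of pairs $(R,M)$, with all $A$-algebra maps as morphisms. The next lemma shows $\Cc_n\simeq\Cc$.
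\end{numpar}

\begin{lem}
Every $R\in\Cc$ has an $n$-model.
\end{lem}
\begin{proof}
Represent $\qOmega_R$ by a bounded above complex $P$ of $t$-completed free $R_0\tpow$-modules, and represent \ref{par:Recollections}(c) by a quasi-isomorphism $P/t^n\to\Omega^*_R[t]/t^n$. After adding a contractible complex to $P$, this map is surjective. By Lemma~\ref{lem:Constants} it's split in each degree, so its kernel $D$ is a bounded above acyclic complex of projective modules. Thus $D$ is a sum of shifted cones of identity maps of projective modules. It therefore lifts to a contractible complex $\widetilde D$ of $t$-completed projective modules, and $D\to P/t^n$ lifts to a chain map $\widetilde D\to P$. This map is split injective in each degree, as it is so modulo $t^n$. Take $M=P/\widetilde D$.
\end{proof}

\subsection{Construction of the functor}

\begin{con}\label{con:Functor}
For a morphism $f\colon(R,M)\to(R',M')$ in $\Cc_n$, put $H_f=\Hom^*_{R_0\tpow}(M,M')$, where $R_0$ acts on $M'$ through $f$. This complex is $t$-torsion free and computes $\RHom$. Its quotient $H_f/t^n$ is the $\Hom$-complex from $\Omega^*_R[t]/t^n$ to $\Omega^*_{R'}[t]/t^n$, which computes $\RHom$ as well. Consider the maps
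\[
\bigl(\dotsb\to t^2H_f^{-2}\to tH_f^{-1}\to Z^0(H_f)\bigr)\subseteq\tau^{\leqslant0}H_f\longrightarrow\tau^{\leqslant0}(H_f/t^n)\,.
\]
They are compatible with composition. By applying the Dold--Kan correspondence and taking disjoint unions over $f$, we obtain Kan-enriched categories $\Yy'\subseteq\Yy\to\overline\Yy$ with the same objects as $\Cc_n$. Sending $f$ to the induced map $f^*$ of de Rham complexes defines a functor $\Cc_n\to\overline\Yy$. Put
\[
\Xx=\Yy\times_{\overline\Yy}\Cc_n\quad\text{and}\quad\Xx'=\Yy'\times_{\overline\Yy}\Cc_n\,.
\]
We make three observations.

First, $\Yy$ presents a full subcategory of the $\infty$-category of pairs $(R,X)$ with $R\in\Cc$ and $X\in\Dhat(R_0\tpow)$. The same holds for $\overline\Yy$ with $X\in\Dd(R_0[t]/t^n)$. The functor $\Yy\to\overline\Yy$ is a Kan fibration on mapping spaces, because $\tau^{\leqslant0}H_f\to\tau^{\leqslant0}(H_f/t^n)$ is surjective in negative degrees. So the mapping spaces of $\Xx$ are homotopy pullbacks, and $\Xx$ presents a full subcategory of the $\infty$-category of triples $(R,X,X/t^n\simeq\Omega_R[t]/t^n)$. By \ref{par:Recollections}(c), $R\mapsto\qOmega_R$ is a functor to such triples, and a model identifies its value with an object of $\Xx$. We get a functor of $\infty$-categories $\Cc_n\to\Xx$ which is the identity on objects.

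Second, an $r$-simplex in a mapping space of $\Xx$ labels each $j$-dimensional face of $\Delta^r$ by an element of $H_f^{-j}$, compatibly with differentials. The labels of the vertices are congruent to $f^*$ modulo $t^n$, and all other labels are divisible by $t^n$. The simplex lies in $\Xx'$ if and only if the labels of the $j$-dimensional faces are divisible by $t^j$ for all $j$. This is automatic for $r\leqslant n$. Hence $\h_n\Xx'\to\h_n\Xx$ is an equivalence.

Third, division by $t^j$ in degree $-j$ identifies the complex defining $\Yy'$ with the truncation $\tau^{\leqslant0}$ of the $\Hom$-complex from $(M,t\nabla)$ to $(M',t\nabla)$. This respects composition. So $(R,M)\mapsto(M,t\nabla)$ defines a functor $\Xx'\to\Yy'\to\Dhat(A\tpow)$.

We can now define $\qHdg_{-/A}$ as the composition
\[
\Cc\simeq\Cc_n\longrightarrow\h_n\Xx\simeq\h_n\Xx'\longrightarrow\h_n\Dhat(A\tpow)\,.
\]
\end{con}

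\begin{rem}\label{rem:OnMorphisms}
By construction, $\qHdg(f)$ is represented by a map $g\colon M\to M'$ which is congruent to $f^*$ modulo $t$ and which, as a chain map for $\nabla$, represents $\qOmega(f)$. Every $n$-model is also a $1$-model, and the categories $\Xx$ and $\Xx'$ for $n$ map to those for $1$. So after passing to $\h_1$, the functor for $n$ agrees with the functor for $1$.
\end{rem}

\subsection{Compatibility with $q$-de Rham--Witt complexes}

We'll check the functoriality of $c_{m,\square}$ on ghost components. For a framed algebra $(R,\square)$ and a prime $p$, let $\phi_\square$ be the Frobenius lift on $\widehat R_p\tpow$ which extends $\psi^p$ on $A$ and raises $q$ and all $T_j$ to the $p$\textsuperscript{th} power.

\begin{lem}\label{lem:Framed}
Let $R\in\Cc$ be framed. Then $\qOmega^*_{R,\square}$ is a $1$-model of $R$ in such a way that the following holds for $\Phi=\Phi_{p^r}$, for all primes $p$ and all $r\geqslant1$.
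\begin{enumerate}
\item The isomorphism $\HH^*(\qOmega^*_{R,\square}/\Phi)\cong\HH^*(\qOmega_R/\Phi)$ is multiplicative.
\item It identifies $\phi_\square^r\colon R\to\widehat R_p[q]/\Phi$ with a map $R\to\HH^0(\qOmega_R/\Phi)$ which is independent of $\square$ and functorial in $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We first check (a) and (b) for $u_\square$. The quotients by $\Phi$ are $p$-complete, so we may use the description from the proof of \cite[Theorem~16.22]{Prisms}. There one takes the $q$-PD envelopes $D^\bullet$ of the diagonal in the tensor powers of $D^0=\widehat R_p\tpow$ and their $q$-de Rham complexes $M^{\bullet,*}$. The equivalence is the zigzag
\[
M^{0,*}\longleftarrow\operatorname{Tot}M^{\bullet,*}\longrightarrow M^{\bullet,0}=D^\bullet\,.
\]
Each $M^{s,*}$ is a differential-graded algebra by the rule $\dd T\cdot f=\gamma(f)\,\dd T$, and the coface maps are multiplicative. So both arrows respect the Alexander--Whitney products, which proves (a).

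The functorial map in (b) is the structure map $R\to\HH^0(\qOmega_R/[p]_q)$ of Hodge--Tate cohomology, followed by the $(r-1)$\textsuperscript{st} power of the prismatic Frobenius. To compute it, we evaluate on the prism $D^0$, whose structure map and Frobenius are both given by $\phi_\square$.

It remains to make $u_\square$ linear over $R_0$. Both its source and its target are $R_0\tpow$-modules. As $R_0$ is \'etale over $A$, the idempotent $e\in R_0\otimes_AR_0$ of the diagonal cuts out $\RHom_{R_0\tpow}$ as a direct summand of $\RHom_{A\tpow}$. The $R_0$-linear map $eu_\square$ still reduces to the identity modulo $t$, so it defines a $1$-model. To see that it agrees with $u_\square$ on $\HH^*(-/\Phi)$, we must see that $u_\square$ is already $R_0$-linear there. By (a), it's enough to compare two $A$-algebra maps $R_0\to\HH^0(\qOmega^*_{R,\square}/\Phi)\subseteq\widehat R_p[q]/\Phi$. They agree modulo $t$, so they are equal by \'etaleness.
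\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Existence}]
Any two $1$-models of $R$ are canonically isomorphic in $\Cc_1$. So Lemma~\ref{lem:Framed} and Remark~\ref{rem:OnMorphisms} provide equivalences $\qHdg_R\simeq\qHdg^*_{R,\square}$. We claim that the $c_{m,\square}$ are functorial for arbitrary algebra maps between framed algebras. The target is derived $t$-complete, so this can be checked on the uncompleted $\qW_m\Omega^*_R$. The target is also $\IZ$-torsion free by \cite[Lemma~4.24]{qWitt}, so it embeds into
\[
\HH^*\bigl(\qHdg_R/(q^m-1)\bigr)[1/m]\cong\prod_{m'\mid m}\HH^*(\qHdg_R/\Phi_{m'})[1/m]\,.
\]
We treat one factor at a time. For $m'=1$, the map from $\qW_m\Omega^*_R$ is the Frobenius to $\Omega^*_R$, and $\qHdg(f)$ induces $f^*$. If $m'>1$ isn't a prime power, then $\Phi_{m'}$ is a unit in $\IZ\tpow$ and the factor vanishes.

Let $m'=p^r$ and $\Phi=\Phi_{p^r}$. As $t$ is invertible in $\IZ[1/m,q]/\Phi$, the differentials $t\nabla$ and $\nabla$ have the same cycles and boundaries over this ring. So the factor equals $\HH^*(\qOmega_R/\Phi)[1/m]$, functorially by Remark~\ref{rem:OnMorphisms}. The resulting map
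\[
\qW_m\Omega^*_R\longrightarrow\HH^*(\qOmega_R/\Phi)[1/m]
\]
is multiplicative by Lemma~\ref{lem:Framed}(a). It takes the differential to the Bockstein for $\Phi$, divided by the unit $[m]_q/\Phi$. Since the source is generated in degree $0$ as a differential-graded algebra \cite[Proposition~3.12]{qWitt}, it's enough to show functoriality in degree $0$. There the map is the ghost map
\[
\mathrm{gh}_{m/p^r}\colon\qW_m(R/A)\longrightarrow R\otimes_{A,\psi^{p^r}}A[q]/\Phi
\]
followed by the linearisation of $\phi_\square^r$; see \cite[Construction~4.22 and the proof of Lemma~2.34]{qWitt}. This is functorial by Lemma~\ref{lem:Framed}(b), and the claim follows.

To extend $c_m$ to all of $\Sm_A$, it suffices to show that every smooth algebra $R$ is a retract of a framed one, because natural isomorphisms extend uniquely to retracts. Embed $X=\Spec R$ into $\mathbb A^N_A$ and realise the normal bundle $\mathcal N$ as a complement of the tangent bundle in $X\times\mathbb A^N$. The map $\mathcal N\to\mathbb A^N_A$, $(x,v)\mapsto x+v$, is \'etale along the zero section. Choose a function on $\mathcal N$ which is $1$ on the zero section and vanishes on the non-\'etale locus. Inverting it gives a framed algebra that retracts onto $R$.
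\end{proof}

\section{A fully coherent functor from closed forms}\label{sec:Closed}

In this section $A\subseteq\IQ$. The closed forms make up a subalgebra $Z^*_R\subseteq\Omega^*_R$ with zero differential. We can therefore define a functor $\Sm_A\to\CAlg(\Dhat(A\tpow))$ by
\[
F^\natural(R)=\qOmega_R\times_{\Omega_R}Z^*_R\,.
\]

\begin{thm}\label{thm:Closed}
For every framed smooth $A$-algebra $(R,\square)$ there is an equivalence $F^\natural(R)\simeq\qHdg^*_{R,\square}$ in $\Dhat(A\tpow)$.
\end{thm}

The main step is the following lifting result.

\begin{prop}\label{prop:Lift}
Every closed form $\omega\in Z^i_R$ is the reduction modulo $t$ of a cycle in $\qOmega^*_{R,\square}$.
\end{prop}

\begin{numpar}{Functions of logarithmic derivatives.}\label{par:Theta}
Put $e_j=\dd T_j/T_j$ and $L^*=\bigoplus_JRe_J$. Then $\Omega^*_R=\bigoplus_JT_JRe_J\subseteq L^*$, where $T_J=\prod_{j\in J}T_j$, and the quotient is $\IZ$-torsion free. Let the operators $\theta_j=T_j\partial/\partial T_j$ act on the coefficients in $L^*$, and let $\iota_j$ be the contraction dual to $e_j$. All of them preserve $\Omega^*_R$. We have $\gamma_j=q^{\theta_j}=\sum_l\binom{\theta_j}{l}t^l$, because both sides are automorphisms of $(R\otimes\IQ)\tpow$ which lift the identity and agree on the coordinates. Hence
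\[
\dd=\sum_j\theta_je_j\,,\qquad\nabla=\sum_j[\theta_j]_qe_j\,,\qquad\nabla\iota_j+\iota_j\nabla=[\theta_j]_q\,.
\]
It also follows that the $\binom{\theta_j}{l}$ preserve $L^*$ and $\Omega^*_R$. So the ring of integer-valued polynomials in $\theta=(\theta_1,\dotsc,\theta_N)$ acts on both. By Mahler's theorem, its $p$-completion is the ring of continuous functions $\IZ_p^N\to\IZ_p$, which therefore acts on the $p$-completions $\widehat L^*_p$ and $\widehat\Omega^*_p$. This action commutes with $\nabla$ and the $\iota_j$.
\end{numpar}

\begin{proof}[Proof of Proposition~\ref{prop:Lift}]
It's enough to lift every closed form to a cycle modulo $t^s$, for each $s$. Indeed, induction on $s$ then shows that every cycle $x$ modulo $t^s$ lifts to one modulo $t^{s+1}$: after subtracting a cycle modulo $t^{s+1}$ with the same constant term, $x$ is $t$ times a cycle modulo $t^{s-1}$. We can then pass to the limit.

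So fix $s$ and work modulo $t^s$ throughout. Let $v(x)=\sum_{l\geqslant0}(x\log q)^l/(l+1)!$. This is now a polynomial in $x$ and $t$ with rational coefficients, such that $v\equiv1\bmod t$ and $v(0)=1$. Let $\sigma$ be the operator that acts on the coefficient of $e_J$ by $\prod_{j\in J}v(\theta_j)$. From $[x]_q=xv(x)\log(q)/t$ we get $\nabla\sigma=(\log(q)/t)\,\sigma\dd$. Thus $\sigma\omega$ is a rational cycle lifting $\omega$. We'll remove its denominators by subtracting a boundary.

Let $p$ be one of the finitely many primes in the denominators of $v$. Choose $a$ such that $v$ takes $p$-integral values on $p^a\IZ_p$. Let $\chi_0$ be the characteristic function of $p^a\IZ_p^N$. For $j\geqslant1$, let $\chi_j$ be the characteristic function of the set of $\theta\notin p^a\IZ_p^N$ for which $j$ is the first index with $\theta_j$ of minimal valuation. These functions are continuous and sum to $1$. Moreover, $\chi_j/[\theta_j]_q$ is a continuous function with values in $\IQ_p[t]/t^s$. Put
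\[
y_p=\sum_{j\geqslant1}\frac{\chi_j}{[\theta_j]_q}\,\iota_j(\sigma\omega-\omega)\in t\,\widehat\Omega^{i-1}_p[1/p][t]/t^s\,.
\]
As $\sigma\omega$ is a cycle, $\nabla\iota_j\sigma\omega=[\theta_j]_q\sigma\omega$, and so
\[
\sigma\omega-\nabla y_p=\chi_0\sigma\omega+\sum_{j,l\geqslant1}\chi_j\frac{[\theta_l]_q}{[\theta_j]_q}\,e_l\wedge\iota_j\omega\,.
\]
On the support of $\chi_j$ we have $\theta_l/\theta_j\in\IZ_p$, so $[\theta_l]_q/[\theta_j]_q=[\theta_l/\theta_j]_{q^{\theta_j}}$ is $p$-integral. The first summand is $p$-integral by the choice of $a$. Hence $\sigma\omega-\nabla y_p$ has coefficients in $\widehat L^i_p\cap\widehat\Omega^i_p[1/p]=\widehat\Omega^i_p$.

Finally, choose $y'_p\in t\,\Omega^{i-1}_R[1/p][t]/t^s$ such that $y_p-y_p'$ has coefficients in $\widehat\Omega_p^{i-1}$. Then $\sigma\omega-\sum_p\nabla y'_p$ is a cycle that lifts $\omega$ and is integral at every prime.
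\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Closed}]
Write $M=\qOmega^*_{R,\square}$. The ring $R_0$ is a finite product of Dedekind rings and fields, so submodules of projective $R_0$-modules are projective. By Lemma~\ref{lem:Constants} this applies to $\dd\Omega^i_R$, and we can choose splittings $\Omega^i_R=Z^i_R\oplus C^i$. Proposition~\ref{prop:Lift} shows $Z^i(M)/t\cong Z^i_R$, whence
\[
M^i=Z^i(M)\oplus C^i\tpow
\]
by $t$-completeness and $t$-torsion freeness. Since $M\to\Omega^*_R$ is surjective, $F^\natural(R)$ is represented by the preimage of $Z^*_R$ in $M$. This is the subcomplex with terms $Z^i(M)\oplus tC^i\tpow$. The map $z+c\mapsto z+tc$ is an isomorphism from $(M,t\nabla)$ onto it.
\end{proof}

\begin{rem}
The equivalence depends on the splittings and we don't claim that it is multiplicative. For $A\neq\IQ$, the next section shows that $\HH^*(F^\natural/t)$ and $\Omega^*_{-/A}$ are not isomorphic as functors.
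\end{rem}

\section{A sharp no-go result}\label{sec:NoGo}

The following theorem contains \cite[Theorem~5.1]{qWitt}. Together with Theorem~\ref{thm:Wagner}, it also gives the implication (c) $\Rightarrow$ (a) of Theorem~\ref{thm:Main}.

\begin{thm}\label{thm:NoGo}
Let $A$ be a perfectly covered $\Lambda$-ring and let $p$ be a prime that isn't invertible in $A$. Then there is no functor $F\colon\Poly_A\to\h_p\Dhat(A\tpow)$ with both of the following properties.
\begin{enumerate}
\item $\HH^*(F/t)\cong\Omega^*_{-/A}$ as functors to graded $A$-modules.
\item For each $P$, there is some isomorphism of graded $A\tpow$-modules, not necessarily functorial, between $\HH^*(F(P)/(q^{p^2}-1))$ and $(\qW_{p^2}\Omega^*_{P/A})^\wedge_{(q-1)}$.
\end{enumerate}
\end{thm}

\begin{numpar}{Battle plan.}
In characteristic $p$, the $q$-Hodge differential sends $x^p$ to $t^px^{p-1}\dd x$. So the Bockstein of order $p$ takes a value that isn't exact. We'll show that coherence forces this value to be exact. To this end, we attach to $F$ a functorial complex $Q$ in degrees $0,\dotsc,p-1$, which is an iterated extension of truncated de Rham complexes and satisfies $\HH^0(Q)=\HH^0(F/t^p)$. Two vanishing results, proved in \S\ref{subsec:Ext}, then show that the weight $p$ part of the Bockstein factors through $\dd$.
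\end{numpar}

\subsection{Some vanishing results in functor cohomology}\label{subsec:Ext}

Let $k$ be a field of characteristic $p$. In this subsection, $\Hom$ and $\Ext$ are taken in the derived category of all functors from finite free $\IZ$-modules to $k$-vector spaces. Put $I(V)=V\otimes k$, and let $S^m$, $\Lambda^m$, $\Gamma^m$ be the symmetric, exterior and divided powers of $I$. The $i$-forms on $\operatorname{Sym}(V)\otimes k$ decompose by \emph{weight} as
\[
\Omega^i=\bigoplus_m\Omega^i_m\,,\qquad\Omega^i_m=S^{m-i}\otimes\Lambda^i\,.
\]
We let $K_j=(\Omega^0\to\dotsb\to\Omega^j)$ be the truncated de Rham complex and $K_{j,m}$ its weight $m$ part.

\begin{numpar}{Standard tools.}\label{par:Tools}
Call a functor $X$ \emph{reduced} if $X(0)=0$. The constant functor $k$ is projective and injective, so it has no $\Ext$-groups with reduced functors. The diagonal and the direct sum are adjoint on both sides, which gives
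\[
\Ext^*(X\otimes X',Y)\cong\Ext^*(X\boxtimes X',Y\circ\oplus)\,,\qquad\Ext^*(X,Y\otimes Y')\cong\Ext^*(X\circ\oplus,Y\boxtimes Y')\,.
\]
If $Y$ has finite-dimensional values, then $\Ext^s(X\boxtimes X',Y\boxtimes Y')$ vanishes unless $s=s'+s''$ with $\Ext^{s'}(X,Y)\neq0$ and $\Ext^{s''}(X',Y')\neq0$. Indeed, it is computed by $\RHom(X,Y\otimes\RHom(X',Y'))$, and for any vector space $U$ the functor $Y\otimes U$ is a summand of a product of copies of $Y$. These facts imply \emph{Pirashvili's vanishing lemma}: for reduced $X$ and $X'$,
\[
\Ext^*(X\otimes X',I)=0=\Ext^*(I,X\otimes X')\,.
\]
We'll often use that $S^a$ is a summand of $I^{\otimes a}$ for $a<p$, and that $\Omega^i_m$ is a summand of $\Omega^{i-1}_{m-1}\otimes I$ for $1\leqslant i<p$. The only deeper input is
\begin{equation}\label{eq:MacLane}
\Ext^s(I,I)=0\quad\text{for }0<s<2p-1\,.
\end{equation}
For $k=\IF_p$, these are the Mac Lane cohomology groups of $\IZ$ with coefficients in $\IF_p$ by \cite{JP}, which vanish unless $s\equiv0,-1\bmod 2p$ by \cite{FP}. The general case follows by adjunction and the remark about $Y\otimes U$.
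\end{numpar}

\begin{lem}\label{lem:ExtTensor}
Let $0\leqslant i<p$ and $a\geqslant1$. Then $\Ext^s(\Omega^i_m,I^{\otimes a})=0$ if $m\neq a$ and $s<2p-2$, and also if $m=a$ and $0<s<2p-1$.
\end{lem}
\begin{proof}
Let first $a=1$. The case $m=0$ is trivial and $m=1$ is \eqref{eq:MacLane}. For $m\geqslant2$, Pirashvili's lemma applies unless $i=0$ and $m\geqslant p$. In that case we use the Koszul sequences
\begin{gather*}
0\to\Lambda^m\to S^1\otimes\Lambda^{m-1}\to\dotsb\to S^{m-1}\otimes\Lambda^1\to S^m\to0\,,\\
0\to\Gamma^m\to\Gamma^{m-1}\otimes\Lambda^1\to\dotsb\to\Gamma^1\otimes\Lambda^{m-1}\to\Lambda^m\to0\,.
\end{gather*}
Pirashvili's lemma applies to their middle terms. So $\Ext^s(S^m,I)\cong\Ext^{s-2m+2}(\Gamma^m,I)$, which vanishes for $s<2p-2$.

For general $a$, the functor $\Omega^i_m(V_1\oplus\dotsb\oplus V_a)$ is a sum of external products of functors $\Omega^{i_l}_{m_l}$ with $\sum i_l=i$ and $\sum m_l=m$. Summands with some $m_l=0$ contribute nothing. If $m\neq a$, each remaining summand has some $m_l\geqslant2$. If $m=a$, each has all $m_l=1$. Now apply the case $a=1$.
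\end{proof}

\begin{lem}\label{lem:ExtSym}
Let $m\geqslant2$.
\begin{enumerate}
\item For $1\leqslant i<p$, we have $\Ext^s(\Omega^i_m,S^p)=0$ if $0<s<2p-2$, and also for $s=2p-2$ if $m=p$.
\item $\Ext^1(S^m,S^p)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The group in (a) is a summand of $\bigoplus_a\Ext^s(\Omega^{i-1}_{m-1}\boxtimes I,S^{p-a}\boxtimes S^a)$. The terms for $a=0$ and $a=p$ vanish by reducedness, and those for $1<a<p$ by Pirashvili's lemma. For $a=1$, use Lemma~\ref{lem:ExtTensor} and \eqref{eq:MacLane}.

For (b), consider the Koszul presentation $\Omega^2_m\to\Omega^1_m\to S^m\to0$. By (a), it's enough to show $\Hom(\Omega^2_m,S^p)=0$. Such a map is determined by the image $g\in k[x_1,\dotsc,x_m]$ of $x_3\dotsm x_m\,\dd x_1\dd x_2$. This polynomial is homogeneous of degree $p$ and additive in each variable, so all exponents in it are powers of $p$. As $m\geqslant2$, it's a multiple of $x_1\dotsm x_m$. But it vanishes for $x_1=x_2$, so $g=0$.
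\end{proof}

\begin{prop}\label{prop:Vanishing}
Let $1\leqslant j\leqslant p-1$ and $m\geqslant0$.
\begin{enumerate}
\item $\Hom(K_{j,m},\Omega^1_p)=0$.
\item $\Ext^1(K_{j,m},S^p)=0$ if $j\leqslant p-2$ or $m=p$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a) we may replace $\Omega^1_p=S^{p-1}\otimes I$ by $I^{\otimes p}$. By Lemma~\ref{lem:ExtTensor}, $\Ext^i(\Omega^i_m,I^{\otimes p})=0$ for $0\leqslant i\leqslant j$, unless $i=0$ and $m=p$. So we may assume $m=p$, and every morphism $K_{j,p}\to I^{\otimes p}$ comes from a map $S^p\to I^{\otimes p}$. For $i=0,1$, the decomposition in the proof of that lemma identifies $\Hom(\Omega^i_p,I^{\otimes p})$ with the dual of the multilinear part of $\Omega^i_p(\IZ^p)$. For $i=0$ this part is spanned by $x_1\dotsm x_p$, whose differential is nonzero. Hence every map $S^p\to I^{\otimes p}$ factors through $\dd$, and so it's null-homotopic on $K_{j,p}$.

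In (b), the case $m=0$ is trivial, and $K_{j,1}$ is acyclic because $j\geqslant1$. For $m\geqslant2$, Lemma~\ref{lem:ExtSym} shows $\Ext^{i+1}(\Omega^i_m,S^p)=0$ for $0\leqslant i\leqslant j$, since $p-1<2p-2$ and $p\leqslant2p-2$.
\end{proof}

\subsection{Proof of the no-go result}

We need a truncated version of the usual description of $\eta_tE/t$; compare \cite[Proposition~6.12]{BMS}.

\begin{lem}\label{lem:Layers}
Let $(E,\partial)$ be a complex of $t$-torsion free $k[t]$-modules in nonnegative degrees. Let $Q$ be the complex with
\[
Q^i=\bigl\{x\in t^iE^i\ \big|\ \partial x\in t^{i+1}E^{i+1}\bigr\}\big/t^pE^i\quad\text{for }0\leqslant i\leqslant p-1
\]
and $Q^i=0$ otherwise. Then $t^pQ=0$ and $\HH^0(Q)=\HH^0(E/t^p)$. For $0\leqslant a\leqslant p-1$ there is a natural surjective quasi-isomorphism
\[
t^aQ/t^{a+1}Q\longrightarrow\bigl(\HH^0(E/t)\to\dotsb\to\HH^{p-1-a}(E/t)\bigr)\,,
\]
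where the differential on the right is the Bockstein. For $a=p-1$ it's an isomorphism.
\end{lem}
\begin{proof}
The first two assertions are immediate. Put $j=p-1-a$ and $Y^i=\{x\in E^i\mid\partial x\in tE^{i+1}\}$. Division by $t^{a+i}$ identifies the degree $i$ term of $t^aQ/t^{a+1}Q$ with $Y^i/tY^i$ for $i<j$ and with $Y^j/tE^j$ for $i=j$. The terms with $i>j$ vanish, and the differential becomes $\partial/t$. The map in question takes cohomology classes modulo $t$, and for $j=0$ it's clearly bijective.

An element of its kernel in degree $i$ has the form $\partial y+tz$, where $\partial y$ is the boundary of the element $ty$ of the kernel. If $i=j$, then $tz$ is zero in $Y^j/tE^j$. If $i<j$ and the element is a cycle, then $\partial z\in tE^{i+1}$, so $tz$ is zero in $Y^i/tY^i$. Hence the kernel is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NoGo}]
Suppose that $F$ exists. Choose a map from $A$ to a field $k$ of characteristic $p$, and define $X\colon\Poly_\IZ\to\h_p\Dd(k[t])$ by $X(P)=F(A\otimes P)\otimes^{\mathrm L}_Ak$. By (a), $\HH^i(X/t)$ is the functor $\Omega^i\colon P\mapsto\Omega^i_{P\otimes k/k}$.

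\medskip\emph{Step~1: The shape of $X/t^{p^2}$.} By \cite[Lemma~3.16 and Proposition~4.1]{qWitt}, the derived reductions modulo $p$ of the modules in (b) are free over $A/p$. So base change to $k$ commutes with taking cohomology modulo $q^{p^2}-1$, both for $F$ and for the $q$-Hodge complex. Over $k$ we have $q^{p^2}-1=t^{p^2}$. Hence $\HH^*(X(P)/t^{p^2})$ is isomorphic to the cohomology of the $q$-Hodge complex of $P\otimes k$ modulo $t^{p^2}$.

In $N$ variables, the latter complex is the sum over all multidegrees $(v_1,\dotsc,v_N)$ of the Koszul complexes on the elements $q^{v_j}-1$ with $v_j\neq0$. Each such element is a unit times $t^{p^r}$, where $p^r$ exactly divides $v_j$. So $\HH^*(X(P)/t^{p^2})$ is a sum of cyclic modules of lengths $1$, $p$ and $p^2$. Length $1$ occurs in $\HH^N$ for $N\geqslant1$, by multidegree $(1,\dotsc,1)$. Length $p$ occurs in $\HH^0$ for $N=1$, by degree $p$.

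Every object of $\Dd(k[t])$ is a sum of two-term complexes of free modules, and maps of free $k[t]/t^{p^2}$-modules can be diagonalised. So $X(P)/t^{p^2}$ is a sum of shifts of $k[t]/t^{p^2}$ and of two-term complexes
\[
k[t]/t^{p^2}\overset{t^a}{\longrightarrow}k[t]/t^{p^2}\,,\qquad0<a<p^2\,.
\]
By (a), all of them lie in degrees $0,\dotsc,N$. By the above, only the exponents $a=1$ and $a=p$ occur. Moreover, $a=1$ occurs in degrees $(N-1,N)$, and $a=p$ occurs in degrees $(0,1)$ if $N=1$.

\medskip\emph{Step~2: The first Bockstein.} By Step~1, the Bockstein $\Omega^i\to\Omega^{i+1}$ is a nonzero natural transformation. It's determined by the image $g\,\dd x_0\dotsm\dd x_i$ of $x_0\,\dd x_1\dotsm\dd x_i$. Additivity in $x_j$ gives $g(x_j+x_j')(\dd x_j+\dd x_j')=g(x_j)\dd x_j+g(x_j')\dd x_j'$, so $g$ is a nonzero constant. After rescaling the isomorphisms $\HH^i(X/t)\cong\Omega^i$, we may assume that the Bockstein is $\dd$.

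\medskip\emph{Step~3: The Bockstein of order $p$.} Put $W=\HH^0(X/t^p)$. Multiplication by $t^{p-1}$ embeds $\Omega^0$ into $W$. Let $\beta\colon W\to\Omega^1$ be the connecting map for $X/t\to X/t^{p+1}\to X/t^p$. It vanishes on $tW$ and restricts to $\dd$ on $\Omega^0$. From the decomposition in Step~1 we read off that reduction modulo $t$ induces an isomorphism
\begin{equation}\label{eq:W}
W/(tW+\Omega^0)\cong\ker(\dd\colon\Omega^0\to\Omega^1)\,,
\end{equation}
and that the resulting map $\overline\beta\colon\ker\dd\to\Omega^1/\dd\Omega^0$ is nonzero for $P=\IZ[x]$.

Now $\ker\dd$ is spanned by $p$\textsuperscript{th} powers of elements of $P$, so $\overline\beta(x^p)\neq0$ by naturality. Write $\overline\beta(x^p)=h(x^p)x^{p-1}\dd x$. This class is additive in $x$. By the Cartier isomorphism, $h(x)\dd x$ is additive too, so $h$ is constant. Writing $\pr_p$ for the projection to weight $p$, we conclude:
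\begin{equation}\label{eq:Nonzero}
\pr_p\beta(w)\neq0\quad\text{for every lift $w\in W(\IZ[x])$ of $x^p$.}
\end{equation}

\medskip\emph{Step~4: A strict functor.} For $Y\in\Dd(k[t])$, let $Y^\circ$ be the fibre of the map
\[
\tau^{[0,p]}Y\longrightarrow\bigl(\HH^p(Y)/t^\infty\text{-torsion}\bigr)[-p]\,.
\]
Consider those $Y$ for which $Y/t$ has no cohomology in negative degrees. For them, $\HH^0(Y)$ is $t$-torsion free, and $\HH^i(Y^\circ/t^a)\cong\HH^i(Y/t^a)$ naturally for all $a$ and all $i\leqslant p-1$. The mapping spaces between the objects $Y^\circ$ are $(p-1)$-truncated. Indeed, these objects lie in degrees $[0,p]$, and $\pi_p$ consists of the maps from a torsion module $\HH^p$ to a torsion free module $\HH^0$.

So $(-)^\circ$ factors through the homotopy $p$-category, and $X^\circ\colon\Poly_\IZ\to\Dd(k[t])$ is a functor of $\infty$-categories. Any such functor is represented by a complex of functors to $k[t]$-modules. We take a projective resolution and truncate it in degree $0$. As $\HH^0$ is $t$-torsion free, this yields a strictly functorial complex $E$ as in Lemma~\ref{lem:Layers}. Let $Q$ be the associated complex.

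From now on we restrict all functors along $V\mapsto\operatorname{Sym}(V)$, so that \S\ref{subsec:Ext} applies. By Step~2 and Lemma~\ref{lem:Layers},
\[
\HH^0(Q)=W\,,\qquad t^aQ/t^{a+1}Q\simeq K_{p-1-a}\,,\qquad t^{p-1}Q=\Omega^0\,,
\]
where the last identification is the embedding from Step~3.

\medskip\emph{Step~5: The contradiction.} Let $Q'\subseteq Q$ be the preimage of $K_{p-1,p}$ under the surjection $Q\to K_{p-1}$. It contains $tQ$. The quotient $Q'/\Omega^0$ is an iterated extension of $K_{p-1,p}$ and the $K_j$ for $1\leqslant j\leqslant p-2$. By Proposition~\ref{prop:Vanishing}(b), the projection $\pr_p\colon\Omega^0\to S^p$ therefore extends to a morphism
\[
\rho\colon Q'\longrightarrow S^p
\]
in the derived category of functors. Multiplication by $t$ maps $Q$ to $Q'$ and factors through $Q/\Omega^0$, which is an iterated extension of the $K_j$ for $1\leqslant j\leqslant p-1$. So Proposition~\ref{prop:Vanishing}(a) shows that $\dd\circ\rho\circ t\colon Q\to\Omega^1_p$ vanishes.

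Now consider the natural transformation
\[
\pr_p\circ\beta-\dd\circ\rho\colon\HH^0(Q')\longrightarrow\Omega^1_p\,.
\]
Both terms vanish on $tW$, and they agree on $\Omega^0$. By \eqref{eq:W}, their difference factors through the weight $p$ part of $\ker\dd$. That part is spanned by the $p$\textsuperscript{th} powers of elements of $V$, so it's isomorphic to $I$. But $\Hom(I,\Omega^1_p)=0$ by Pirashvili's lemma. Hence $\pr_p\circ\beta=\dd\circ\rho$ on $\HH^0(Q')$.

Finally, take $V=\IZ x$. A lift $w$ of $x^p$ exists by \eqref{eq:W} and lies in $\HH^0(Q')$. Since $\rho(w)\in S^p(V)=kx^p$ is closed, we get $\pr_p\beta(w)=0$. This contradicts \eqref{eq:Nonzero}.
\end{proof}

\begin{thebibliography}{Wag25}
\small
\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BS22]{Prisms} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022). arXiv:1905.08229v4.
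\bibitem[FLS94]{FLS} V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. 115 (1994).
\bibitem[FP98]{FP} V.~Franjou and T.~Pirashvili, \emph{On the Mac Lane cohomology for the ring of integers}, Topology 37 (1998).
\bibitem[JP91]{JP} M.~Jibladze and T.~Pirashvili, \emph{Cohomology of algebraic theories}, J. Algebra 137 (1991).
\bibitem[Kat70]{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170 (2009).
\bibitem[MW24]{MeyerWagner} S.~Meyer and F.~Wagner, \emph{$q$-Hodge complexes and refined $\mathrm{TC}^-$}, arXiv:2410.23115.
\bibitem[Pet23]{Petrov} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.
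\bibitem[Pri19]{Pridham} J.\,P.~Pridham, \emph{On $q$-de Rham cohomology via $\Lambda$-rings}, Math. Ann. 375 (2019). arXiv:1608.07142.
\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem[Sch17]{Scholze} P.~Scholze, \emph{Canonical $q$-deformations in arithmetic geometry}, Ann. Fac. Sci. Toulouse Math. 26 (2017). arXiv:1606.01796.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Wag24]{qWitt} F.~Wagner, \emph{$q$-Witt vectors and $q$-Hodge complexes}, arXiv:2410.23078.
\bibitem[Wag25]{Habiro} F.~Wagner, \emph{$q$-Hodge complexes over the Habiro ring}, arXiv:2510.04782.
\end{thebibliography}
\end{document}
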